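\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\sgn}{sgn}

\title[Sharp gradient growth on the sphere]{A short proof of the sharp growth rate of the vorticity gradient on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Fan and Qin showed that the vorticity gradient of an ideal fluid on the sphere or the hemisphere has double-exponential growth rate at most $2/\pi$, and that this rate occurs on the hemisphere. We give a short proof of both statements. All velocity estimates come from one formula for the rate at which two particles separate. The growing solution is controlled by a region with two moving sides whose shape is an explicit function of time. For this solution we obtain $\ln\ln\|\nabla\omega(\cdot,t)\|_{L^\infty}=2t/\pi+O(1)$.
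\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} Euler equation, sphere, vorticity gradient, double-exponential growth.}

\section{Introduction}

We study the Euler equation on the unit sphere $\Sph\subset\mathbb{R}^3$. For a vorticity $\omega$ of zero mean, it reads
\begin{equation}\label{Euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad
u(\x)=\nabla\Delta^{-1}\omega(\x)\wedge\x=\frac1{2\pi}\int_{\Sph}\frac{\x\wedge\y}{|\x-\y|^2}\,\omega(\y)\,d\sigma(\y).
\end{equation}
Here $\wedge$ is the vector product, $|\cdot|$ is the Euclidean norm and $\sigma$ is the area measure; see \cite{DR} for this form of the Biot--Savart law. A solution on the hemisphere $\Sph_+:=\Sph\cap\{x_3\ge0\}$ is a function whose odd extension in $x_3$ solves \eqref{Euler}.

The largest possible growth rate of $\nabla\omega$ on the hemisphere was found by Cao, Fan and Qin \cite{CFQ}, together with the same upper bound on the sphere. Our purpose is to give a simpler proof of their results. We begin with the work on which both proofs build.

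\subsection{Background}

In the plane, the global regularity theory of Wolibner \cite{W}, H\"older \cite{H} and Yudovich \cite{Y} bounds $\|\nabla\omega\|_{L^\infty}$ by a double exponential of time. Kiselev and \v{S}ver\'ak \cite{KS} proved that such growth occurs in a disk. They expanded the velocity near a boundary stagnation point into a hyperbolic field and a remainder. They then followed a shrinking region on which $\omega=1$, and compared its two ends in order to cancel the unknown strain produced by the rest of the fluid. Xu \cite{X} treated other symmetric domains. Zlato\v{s} \cite{Z2} showed that the optimal rate on the half-plane is $2/\pi$ when $\|\omega\|_{L^\infty}=1$. He used a version of the expansion from \cite{Z1}, and a region with a curved side which asymptotically fills the quadrant. The paper \cite{CFQ} carries this argument over to the sphere.

Less is known in the absence of a boundary. Superlinear growth was obtained in \cite{D,JYZ}, and exponential growth for $C^{1,\alpha}$ vorticity on the torus in \cite{Z1}. Chen and Zhang \cite{CZ} recently constructed a planar solution of infinite energy with double-exponential growth.

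\subsection{Main results}

Let $(\varphi,\theta)$ be longitude and latitude, and write
\[
\tilde\omega(\varphi,\theta):=\omega(\cos\theta\cos\varphi,\cos\theta\sin\varphi,\sin\theta).
\]
The results of \cite{CFQ} are stated for $\nabla\tilde\omega=(\partial_\varphi\tilde\omega,\partial_\theta\tilde\omega)$. Since
\[
|\partial_\varphi\tilde\omega|\le|\nabla\tilde\omega|\le|\nabla\omega|,
\]
we bound the last quantity from above and the first from below. The two theorems that follow contain \cite[Theorems 1.1 and 1.2]{CFQ}.

\begin{theorem}\label{upper}
Let $D=\Sph$ or $D=\Sph_+$. Let $\omega_0\in W^{1,\infty}(D)$ satisfy $\|\omega_0\|_{L^\infty}=1$, and have zero mean if $D=\Sph$. Then the solution on $D$ with initial vorticity $\omega_0$ obeys
\begin{equation}\label{upperbound}
\|\nabla\omega(\cdot,t)\|_{L^\infty(D)}\le\big(2+\|\nabla\omega_0\|_{L^\infty(D)}\big)^{Ce^{2t/\pi}}\qquad(t\ge0),
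\end{equation}
where $C$ is an absolute constant.
\end{theorem}

Thus the upper limit of $t^{-1}\ln\ln\|\nabla\tilde\omega(\cdot,t)\|_{L^\infty}$ is at most $2/\pi$. On the hemisphere this value is reached by every sufficiently sharp smoothing of $\sgn x_2$.

\begin{theorem}\label{lower}
There is an absolute constant $\varepsilon\in(0,1)$ with the following property. Let $\omega_0\in C^\infty(\Sph_+)$ be odd in $x_2$, with $0\le\omega_0\le1$ for $x_2\ge0$ and $\omega_0=1$ for $x_2\ge\varepsilon$. Then the solution on $\Sph_+$ obeys
\begin{equation}\label{lowerbound}
\|\partial_\varphi\tilde\omega(\cdot,t)\|_{L^\infty([-\pi,\pi)\times(0,\pi/2])}\ge\exp\big(e^{2t/\pi}\big)\qquad(t\ge0).
\end{equation}
Consequently $\ln\ln\|\nabla\tilde\omega(\cdot,t)\|_{L^\infty}=2t/\pi+O(1)$, the same holds for $\nabla\omega$, and
\[
\lim_{t\to\infty}\frac{\ln\ln\|\nabla\tilde\omega(\cdot,t)\|_{L^\infty([-\pi,\pi)\times(0,\pi/2])}}{t}=\frac2\pi .
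\]
\end{theorem}

\begin{remark}
One may take $\omega_0(\x)=f(x_2/\varepsilon)$, where $f$ is smooth, odd, nondecreasing and equal to $1$ on $[1,\infty)$. Passing to $\lambda\omega(\x,\lambda t)$ gives the rate $2\lambda/\pi$ for data with $\|\omega_0\|_{L^\infty}=\lambda$.
\end{remark}

\begin{remark}
In \cite{CFQ} the hypothesis $W^{1,\infty}$ is written in the coordinates $(\varphi,\theta)$. We understand it on the surface, which is how it is used there, since the proof rotates an arbitrary pair of points onto the equator. A singularity hidden at a pole or on the cut $\varphi=\pm\pi$ would make the norm infinite once the flow carried it elsewhere.
\end{remark}

We keep the scenario of \cite{KS,Z2,CFQ}: odd symmetry, a shrinking region that nearly fills a corner, and cancellation of the outer strain. The proof is simplified in two places.

The first is the velocity expansion. In \cite{CFQ}, as in the lemma of \cite{Z1} on which \cite{Z2} relies, the Biot--Savart law is summed over four reflections, and each velocity component is estimated on several subregions. We work instead with the separation rate of two particles. This rate is used in \cite{Z2,CFQ} for the upper bound, where it is estimated by means of the expansion. We reverse the order. Its kernel can be estimated directly by one splitting into a near and a far part, and the expansion follows by taking the second particle to be a reflection of the first. The same kernel gives Theorem \ref{upper}, by the classical route \cite{W,H,MP} of proving a H\"older bound before the Lipschitz bound.

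The second is the shrinking region. The regions of \cite{Z2,CFQ} have three moving sides, one of which is treated in two ranges. They are governed by two nonlinear differential equations, one containing the infimum of the velocity along a side. We use the petal $r\le b\cos^N\beta$, in polar coordinates $(r,\beta)$, with its tip removed. Each of its two moving sides requires a single inequality, and the exponent is $N(t)=N_0+e^{2t/(3\pi)}$.

No estimate from the papers above is assumed. Section \ref{S2} contains the velocity estimates and the proof of Theorem \ref{upper}. Theorem \ref{lower} is proved in Section \ref{S3}, and Section \ref{S4} transfers both results to a rotating sphere.

\section{Proof of Theorem \ref{upper}}\label{S2}

\subsection{Notation and basic properties}

Throughout, $\kappa:=2/\pi$. The letter $C$ and the constants in $O(\cdot)$ are absolute from now on. Functions on $\Sph_+$ are extended oddly in $x_3$ when they are integrated over $\Sph$.

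As in \cite{CFQ}, we take the standard well-posedness theory as given; the planar proofs in \cite{Y,MB,MP} apply on the sphere. We use it in the following form. A bounded $\omega_0$ of zero mean generates a unique global bounded solution of \eqref{Euler}. Its velocity is continuous in $(\x,t)$ and has a unique flow $\Phi_t$, which is a continuous family of homeomorphisms, and $\omega(\Phi_t(\x),t)=\omega_0(\x)$.

Let $R$ be the reflection in a coordinate plane. If $\omega\circ R=-\omega$, then \eqref{Euler} gives
\begin{equation}\label{sym}
u(R\x)=Ru(\x).
\end{equation}
By uniqueness, such an odd symmetry persists in time, and the flow then preserves both closed hemispheres bounded by the plane.

Put $\x_0:=(1,0,0)$. For $\y\in\Sph$ define $s$, $r$ and $\beta$ by
\[
s=|\y-\x_0|,\qquad (y_2,y_3)=r(\cos\beta,\sin\beta),\quad r\ge0.
\]
Then $y_1=1-s^2/2$, so that
\begin{equation}\label{polar}
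d\sigma=s\,ds\,d\beta,\qquad r^2=s^2(1-s^2/4),\qquad r\le s\le2r\ \text{ if }y_1\ge0.
\end{equation}
The formula for $d\sigma$ holds equally about any other centre. Where $y_2>0$ we also set
\[
\ell:=\ln(r/y_2)=-\ln\cos\beta\ge0.
\]
Finally, if $\omega$ is odd in both $y_2$ and $y_3$, the strain at scale $\rho\in(0,2]$ is
\begin{equation}\label{A}
A(\rho):=\frac1\pi\int_{\{s>\rho\}}\frac{y_2y_3}{s^4}\,\omega\,d\sigma
=\kappa\int_0^{\pi/2}\sin2\beta\int_\rho^2\omega\,\Big(1-\frac{s^2}4\Big)\frac{ds}s\,d\beta .
\end{equation}
We put $A(\rho):=0$ for $\rho>2$.

\subsection{Velocity estimates}

In this subsection $\omega$ is any bounded function, and $u$ is the integral in \eqref{Euler}. For distinct $\p,\q\in\Sph$ let
\[
d:=|\p-\q|,\qquad \n:=\frac{\p-\q}{d},\qquad S_\omega(\p,\q):=\frac{(u(\p)-u(\q))\cdot(\p-\q)}{d^2}.
\]
When $\p$ and $\q$ move with the fluid, $S_\omega(\p,\q)$ is the time derivative of $\ln d$.

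\begin{lemma}\label{kernel}
We have $S_\omega(\p,\q)=\int_{\Sph}K\omega\,d\sigma$, where
\begin{equation}\label{K}
K(\y):=\frac{(\n\cdot\y)\,\big((\n\wedge\p)\cdot\y\big)}{\pi|\p-\y|^2|\q-\y|^2}
\qquad\text{satisfies}\qquad
|K(\y)|\le\frac1{\pi|\p-\y||\q-\y|}.
\end{equation}
\end{lemma}

\begin{proof}
Since $u$ is tangent to the sphere,
\[
d^2S_\omega(\p,\q)=-u(\p)\cdot\q-u(\q)\cdot\p
=\frac1{2\pi}\int_{\Sph}(\p\wedge\q)\cdot\y\,\Big(\frac1{|\p-\y|^2}-\frac1{|\q-\y|^2}\Big)\omega\,d\sigma .
\]
The formula follows from $\p\wedge\q=d\,\n\wedge\p$ and $|\q-\y|^2-|\p-\y|^2=2d\,\n\cdot\y$. As $\n$ is orthogonal to $(\p+\q)/2$, the factor $|\n\cdot\y|$ is at most the larger of $|\p-\y|$ and $|\q-\y|$. As $\n\wedge\p$ is orthogonal to both $\p$ and $\q$, the factor $|(\n\wedge\p)\cdot\y|$ is at most the smaller. This proves the bound.
\end{proof}

Part (ii) of the next lemma is our form of the Kiselev--\v{S}ver\'ak expansion. Planar versions with a radial cutoff appear in \cite[Lemma 5.1]{EJ} and \cite[Lemma 2.1]{Z2}.

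\begin{lemma}\label{velocity}
There is an absolute constant $C_1\ge3$ such that the following hold whenever $\|\omega\|_{L^\infty}\le1$.

{\rm(i)} For all $\p\ne\q$, we have $|S_\omega(\p,\q)|\le\kappa\ln(C_1/d)$.

{\rm(ii)} If $\omega$ is odd in $y_2$ and in $y_3$, then at each $\x$ with $x_1,x_2>0$,
\begin{equation}\label{expansion}
|u\cdot\nabla\ln x_2+A(r)|\le C_1(1+\ell),\qquad
|u\cdot\nabla\ln r+A(r)\cos2\beta|\le C_1,
\end{equation}
where $r,\beta,\ell$ are the coordinates of $\x$.
\end{lemma}

\begin{proof}
Consider first a pair with $p_1=q_1\ge0$. The two points have the same coordinate $r\ge d/2$, they lie within $2r$ of $\x_0$, and $\n=(0,\cos\alpha,\sin\alpha)$ for some $\alpha$. With $s=|\y-\x_0|$, we compare $K$ with
\[
K_0(\y):=\frac{(\n\cdot\y)\big((\n\wedge\x_0)\cdot\y\big)}{\pi s^4}
=\frac{(y_2^2-y_3^2)\sin\alpha\cos\alpha-y_2y_3\cos2\alpha}{\pi s^4}.
\]
Both $|\n\cdot\y|$ and $|(\n\wedge\x_0)\cdot\y|$ are at most $s$.

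For $s>4r$, the distances $|\p-\y|$ and $|\q-\y|$ differ from $s$ by at most $2r\le s/2$, and $(\n\wedge\p)\cdot\y=(\n\wedge\x_0)\cdot\y+O(r)$. Hence $K-K_0=O(r/s^3)$, and the integral of this error over $\{s>4r\}$ is $O(1)$. The integral of $|K_0|$ over $\{r<s\le4r\}$ is also $O(1)$.

For $s\le4r$, let $m$ be the smaller of $|\p-\y|$ and $|\q-\y|$. Then $m\le6r$, and the larger distance is at least $\max\{m,d/2\}\ge(m+d)/3$. By \eqref{K} and polar coordinates about $\p$ and $\q$,
\[
\int_{\{s\le4r\}}|K|\,d\sigma\le12\int_0^{6r}\frac{dm}{m+d}=12\ln\Big(1+\frac{6r}d\Big).
\]
Altogether,
\begin{equation}\label{master}
\Big|S_\omega(\p,\q)-\int_{\{s>r\}}K_0\,\omega\,d\sigma\Big|\le C\Big(1+\ln\frac{2r}d\Big).
\end{equation}

(i) The Biot--Savart law commutes with rotations, so we may assume that $\p=(p_1,r,0)$ and $\q=(p_1,-r,0)$ with $p_1\ge0$. Then $d=2r$ and $\alpha=0$. The assertion follows from \eqref{master} and
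\[
\int_{\{s>r\}}|K_0|\,d\sigma\le\frac1{2\pi}\int_0^{2\pi}|\sin2\beta|\,d\beta\int_r^2\frac{ds}s=\kappa\ln\frac4d .
\]

(ii) By oddness, the integral in \eqref{master} equals $-A(r)\cos2\alpha$. Take $\p=\x$ and use \eqref{sym}. The choice $\q=(x_1,-x_2,x_3)$ gives $S_\omega=u\cdot\nabla\ln x_2$, $\alpha=0$ and $\ln(2r/d)=\ell$. The choice $\q=(x_1,-x_2,-x_3)$ gives $S_\omega=u\cdot\nabla\ln r$, $\alpha=\beta$ and $d=2r$. These are the two estimates in \eqref{expansion}.
\end{proof}

\subsection{The upper bound}

Let $L\le\frac\pi2\|\nabla\omega_0\|_{L^\infty(D)}$ be the Lipschitz constant of $\omega_0$ on $D$ for the Euclidean distance, and put $M:=C_1(1+L)>e$. Let $\p(t),\q(t)$ be two distinct particle trajectories in $D$, at distance $d(t)$.

By Lemma \ref{velocity}(i) and Gr\"onwall's inequality, $\ln(C_1/d(t))\le e^{\kappa t}\ln(C_1/d(0))$. Hence $d(0)\le C_1d(t)^{\exp(-\kappa t)}$. Since $\omega$ is transported, all $\x,\y\in D$ satisfy
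\begin{equation}\label{Holder}
|\omega(\x,t)-\omega(\y,t)|\le\min\big\{2,\,M|\x-\y|^{\exp(-\kappa t)}\big\}\le2e\,|\x-\y|^\gamma,
\qquad\gamma:=\frac{e^{-\kappa t}}{\ln M}.
\end{equation}
In the last step we used $\min\{2,z\}\le2z^{1/\ln M}$. The sharp rate is now contained in $\gamma$, so crude constants suffice for the rest.

Let $\chi:=1$ if $D=\Sph$, and $\chi:=\sgn x_3$ if $D=\Sph_+$. In the first case the velocity generated by $\chi$ vanishes by symmetry. In the second case the stream function is $\Psi=-\sgn(x_3)\ln(1+|x_3|)$, because $\Delta\Psi=((1-x_3^2)\Psi')'=\sgn x_3$, and the velocity is $\x\wedge(0,0,1)/(1+|x_3|)$. This field is Lipschitz, so $|S_\chi|\le C$ in both cases.

By \eqref{Holder},
\[
|\omega(\y,t)-\omega(\p,t)\chi(\y)|\le2e\,|\p-\y|^\gamma\qquad\text{for a.e. }\y\in\Sph .
\]
Indeed, if $D=\Sph_+$ and $y_3<0$, then reflecting $\y$ in the equator leaves the left side unchanged and does not increase the right side. Lemma \ref{kernel} and \eqref{polar} now yield
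\begin{align*}
|S_\omega(\p,\q)|&\le C+C\int_{\Sph}\frac{|\p-\y|^{\gamma-1}}{|\q-\y|}\,d\sigma(\y)\\
&\le C+C\int_{\Sph}\big(|\p-\y|^{\gamma-2}+|\q-\y|^{\gamma-2}\big)\,d\sigma(\y)
\le\frac C\gamma=Ce^{\kappa t}\ln M .
\end{align*}
Integration in time gives $d(0)\le M^{Ce^{\kappa t}}d(t)$. Therefore $\omega(\cdot,t)$ has Lipschitz constant at most $LM^{Ce^{\kappa t}}$ on $D$, and \eqref{upperbound} follows. \qed

\section{Proof of Theorem \ref{lower}}\label{S3}

We shall show that $\omega=1$ on a region which approaches $\x_0$ double-exponentially fast. Let $Q:=\Sph\cap\{x_2\ge0,\ x_3\ge0\}$. For parameters
\[
0<b\le\tfrac12,\qquad N\ge C_1,\qquad a:=be^{-N^3},
\]
consider the truncated petal
\[
P:=\{\x\in Q:\ x_1>0,\ \ x_2\ge a,\ \ r\le b\cos^N\beta\}.
\]
It is compact, since $r\le\frac12$ keeps $x_1$ away from $0$. In $Q\cap\{x_1,x_2>0\}$ it is described by $F\le0$ and $G\le0$, where
\[
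F:=\ln a-\ln x_2,\qquad G:=\ln\frac rb+N\ell=(N+1)\ln r-N\ln x_2-\ln b .
\]

\begin{lemma}\label{sides}
Let $\omega$ be odd in $x_2$ and in $x_3$, with $0\le\omega\le1$ on $Q$ and $\omega=1$ a.e.\ on $P$. Then
\begin{align}
u\cdot\nabla F&\ge A(b)+\kappa N^3-3C_1N^2&&\text{on }P\cap\{F=0\},\label{flat}\\
u\cdot\nabla G&\ge-A(b)-8N^2&&\text{on }P\cap\{G=0\}.\label{curved}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{A} we have $A\ge0$. We first show that
\begin{equation}\label{fill}
\kappa\ln\frac b\rho-N\le A(\rho)-A(b)\le\kappa\ln\frac b\rho\qquad(a\le\rho\le b).
\end{equation}
The upper bound follows from $\omega\le1$. For the lower bound, fix $\beta\in(0,\pi/2)$. By \eqref{polar}, the points with angle $\beta$ and $2\rho e^{\ell}<s<be^{-N\ell}$ belong to $P$. Whether or not this interval is empty, it follows that
\[
\int_\rho^b\omega\,\Big(1-\frac{s^2}4\Big)\frac{ds}s\ge\ln\frac{be^{-N\ell}}{2\rho e^\ell}-\frac{b^2}8\ge\ln\frac b\rho-1-(N+1)\ell .
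\]
Multiply by $\kappa\sin2\beta$ and integrate in $\beta$. Since $\int_0^{\pi/2}\ell\sin2\beta\,d\beta=\frac12$ and $\kappa(N+3)/2\le N$, we obtain \eqref{fill}. Every point of $P$ has $a\le r\le b$, so we may use \eqref{fill} with $\rho=r$.

If $F=0$, then $\ln(b/r)=N^3-\ell$, and $G\le0$ forces $\ell\le N^2$. By \eqref{expansion} and \eqref{fill},
\[
u\cdot\nabla F\ge A(r)-C_1(1+\ell)\ge A(b)+\kappa(N^3-N^2)-N-2C_1N^2,
\]
which implies \eqref{flat}.

If $G=0$, then $\ln(b/r)=N\ell$. As $C_1\le N$ and $\ell\cos^2\beta=\ell e^{-2\ell}\le1$, we get from \eqref{fill} that
\[
A(r)-C_1\ge A(b)+\kappa N\ell-2N,\qquad A(r)\cos^2\beta\le A(b)+N .
\]
Together with \eqref{expansion} and $\cos2\beta=2\cos^2\beta-1$, this gives
\begin{align*}
u\cdot\nabla G&\ge(2N+1)\big(A(r)-C_1\big)-(2N+2)A(r)\cos^2\beta-C_1N\ell\\
&\ge-A(b)+\big((2N+1)\kappa-C_1\big)N\ell-6N^2-4N .
\end{align*}
Since $(2N+1)\kappa\ge N\ge C_1\ge3$, we arrive at \eqref{curved}.
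\end{proof}

We now let the petal move. Set
\[
N(t):=\frac{3C_1+10}\kappa+e^{\kappa t/3},\qquad\varepsilon:=\tfrac14e^{-N(0)^3},
\]
and let $\omega$ be a solution as in Theorem \ref{lower}. It is continuous on $\Sph_+\times[0,\infty)$ and odd in $x_2$. The flow preserves $Q$, so $0\le\omega\le1$ on $Q$. Define $b(t)$ by
\[
(\ln b)'=-A(b,t)-9N^2,\qquad b(0)=\tfrac12 .
\]
By \eqref{A}, the right side is continuous and globally Lipschitz in $\ln b$. Thus $b$ is a positive decreasing $C^1$ function on $[0,\infty)$. This determines $a(t)$, $P(t)$, $F$ and $G$. Because $3N'=\kappa N-3C_1-10>0$, we have
\[
\partial_tF=-A(b,t)-\kappa N^3+(3C_1+1)N^2,\qquad
\partial_tG=A(b,t)+9N^2+N'\ell .
\]
Hence, at any time when $\omega=1$ a.e.\ on $P(t)$, Lemma \ref{sides} gives
\begin{equation}\label{exit}
\begin{aligned}
(\partial_t+u\cdot\nabla)F&\ge N^2&&\text{on }P(t)\cap\{F=0\},\\
(\partial_t+u\cdot\nabla)G&\ge N^2&&\text{on }P(t)\cap\{G=0\}.
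\end{aligned}
\end{equation}
In other words, particles cross both moving sides outwards.

\begin{claim}
For every $t\ge0$, we have $\omega(\cdot,t)=1$ on $P(t)$.
\end{claim}

The claim implies the theorem. Indeed, the equatorial point of longitude $\arcsin a(t)$ lies in $P(t)$, while $\omega(\x_0,t)=0$ by oddness. By Theorem \ref{upper}, $\tilde\omega(\cdot,t)$ is Lipschitz up to the equator, so
\[
\|\partial_\varphi\tilde\omega(\cdot,t)\|_{L^\infty}\ge\frac1{\arcsin a(t)}\ge\frac1{2a(t)}\ge e^{N(t)^3}\ge\exp\big(e^{\kappa t}\big).
\]
This is \eqref{lowerbound}, and the remaining assertions follow on comparing it with \eqref{upperbound}.

\begin{proof}[Proof of the claim]
Let $Z:=Q\cap\{x_2\le\varepsilon\}$. Since $\omega(\cdot,t)=1$ on $Q\setminus\Phi_t(Z)$, it suffices to show that $\Phi_t(Z)$ never meets $P(t)$. The two sets are disjoint at $t=0$, because $a(0)=2\varepsilon$. If they ever meet, then by compactness there is a first time $T>0$ at which they do. Choose a trajectory $\x(t)$ starting in $Z$ with $\x(T)\in P(T)$.

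For $t<T$ we have $\omega(\cdot,t)=1$ on $P(t)$. By continuity, $\omega(\cdot,T)=1$ at all points of $P(T)$ where $F<0$ and $G<0$, hence a.e.\ on $P(T)$. So \eqref{exit} holds at time $T$. Each of the $C^1$ functions $F(\x(t),t)$ and $G(\x(t),t)$ is therefore either negative at $T$, or zero at $T$ with positive derivative. In both cases it is negative just before $T$. Since $\x(t)$ stays in $Q$, and $x_1(t),x_2(t)>0$ near $T$, we conclude that $\x(t)\in P(t)$ for some $t<T$. This contradicts the choice of $T$.
\end{proof}

\section{Rotating sphere}\label{S4}

As observed in \cite{CFQ}, rotation can be removed by a change of frame. Suppose that the sphere turns about $\mathbf e_3=(0,0,1)$ with angular speed $\Omega$. The absolute vorticity $\zeta:=\omega+2\Omega x_3$ is then transported by the field
\[
\frac1{2\pi}\int_{\Sph}\frac{\x\wedge\y}{|\x-\y|^2}\,\zeta(\y,t)\,d\sigma(\y)+\Omega\,\mathbf e_3\wedge\x ;
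\]
see \cite{DR}. Let $R_t$ be the rotation about $\mathbf e_3$ through the angle $\Omega t$. Since the integral commutes with rotations, $\zeta$ solves this equation exactly when $\zeta(R_t\x,t)$ solves \eqref{Euler}. The map $R_t$ is a translation in $\varphi$, so it preserves $\Sph_+$ and all the norms used above. Theorems \ref{upper} and \ref{lower} therefore hold for $\zeta$, with the hypotheses imposed on $\zeta(\cdot,0)$. As $\zeta-\omega$ is a fixed smooth function, the same optimal rate $2/\pi$ holds for $\nabla\omega$.

\end{document}
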